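\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sL{\mathcal L}
\def\sD{\mathcal D}\def\sN{\mathcal N}
\def\bE{\mathbb E}\def\bP{\mathbb P}
\def\eps{\varepsilon}\def\vp{\varphi}\def\lam{\lambda}
\def\HK{\mathrm{HK}}\def\CSJ{\mathrm{CSJ}}\def\SCSJ{\mathrm{SCSJ}}
\def\CAP{\mathrm{Cap}_{\phi,\le}}
\def\J{\mathrm J}\def\E{\mathrm E}\def\SV{\mathrm S}
\def\<{\langle}\def\>{\rangle}

\begin{document}

\title{\bf A short proof of the stability of heat kernel estimates
for symmetric non-local Dirichlet forms}
\author{Claude}
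\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Chen,
Kumagai and Wang that characterizes two-sided heat kernel estimates for symmetric
jump processes of mixed type on doubling metric measure spaces. A covering
argument and one De Giorgi iteration turn a capacity upper bound into a survival
estimate. Both heat kernel bounds, on and off the diagonal, then follow by
comparison with a single barrier function. The proof also yields Murugan's
recent characterization by the jumping kernel and a capacity upper bound.
\end{abstract}

{\small\tableofcontents}

\section{Introduction and Main Results}

\subsection{Setting}

Let $(M,d)$ be a locally compact separable metric space whose open balls
$B(x,r)$ are relatively compact. Let $\mu$ be a Radon measure of full support
with $\mu(M)=\infty$, and put $V(x,r)=\mu(B(x,r))$. No connectedness or geodesic
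property is assumed. We are given a regular Dirichlet form $(\sE,\sF)$ on
$L^2(M;\mu)$ of pure jump type:
\begin{equation}\label{e:form}
\sE(f,g)=\int_{M\times M\setminus\mathrm{diag}}(f(x)-f(y))(g(x)-g(y))\,J(dx,dy),
\qquad f,g\in\sF,
\end{equation}
where $J$ is a symmetric Radon measure off the diagonal, and elements of $\sF$
are represented by quasi-continuous versions. Write $\<\cdot,\cdot\>$ for the
inner product of $L^2(M;\mu)$, and set $\sE(f)=\sE(f,f)$,
$\sE_\lam=\sE+\lam\<\cdot,\cdot\>$, $\sF_b=\sF\cap L^\infty$ and
\[
\Gamma(f)(A)=\int_{A\times M}(f(x)-f(y))^2\,J(dx,dy).
\]
The generator and the semigroup of the form are $(\sL,\sD(\sL))$ and $\{P_t\}$.
Its Hunt process $X$ can be started at every point of $M_0=M\setminus\sN$, where
$\sN$ is a properly exceptional set. As usual, a statement about all points of
$M_0$ is understood to hold for a suitable choice of $\sN$. We put
$\tau_D=\inf\{t>0:X_t\notin D\}$.

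Suppose for a moment that $V(x,r)\asymp r^n$ and that $J$ has a density
comparable to $d(x,y)^{-n-\alpha}$. For $\alpha<2$, the heat kernel is then
comparable to $t^{-n/\alpha}\wedge t\,d(x,y)^{-n-\alpha}$. This goes back to
Bass and Levin \cite{BL} for lattices and to Chen and Kumagai \cite{CK1} for
Ahlfors regular sets; see \cite{CK2} for kernels of mixed type. On fractals one
can have $\alpha\ge2$, and Lipschitz cut-off functions no longer suffice. Stable
characterizations covering this case were found by Chen, Kumagai and Wang
\cite{CKW} on doubling spaces, by Grigor'yan, Hu and Hu \cite{GHH} on Ahlfors
regular spaces, and by Murugan and Saloff-Coste \cite{MS} on graphs. All of them
involve a form of the cut-off Sobolev inequality. Recently Murugan \cite{Mu}
adapted the Whitney blending method of Eriksson-Bique \cite{EB} to show that,
given two-sided bounds on the jumping kernel, this inequality follows from a
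capacity upper bound. Combined with the earlier characterizations, this settled
a conjecture in \cite{GHH}. Our purpose is to give a direct proof of the main
theorem of \cite{CKW}, which includes the capacity criterion at no extra cost.

\subsection{Heat kernel}

We first recall the conditions in that theorem. The notation $f\asymp g$ means
that $C^{-1}g\le f\le Cg$ for a constant $C$.

\begin{definition}
(i) The \emph{volume doubling property} (VD) holds if $V(x,2r)\le CV(x,r)$ for
all $x\in M$ and $r>0$. In this case there is $d_2>0$ such that
\begin{equation}\label{e:vd}
\frac{V(x,R)}{V(y,r)}\le C\Big(\frac{R+d(x,y)}r\Big)^{d_2},
\qquad x,y\in M,\ 0<r\le R.
\end{equation}
(ii) The \emph{reverse volume doubling property} (RVD) holds if there are
$c,d_1>0$ such that $V(x,R)\ge c(R/r)^{d_1}V(x,r)$ for all $x\in M$ and
$0<r\le R$.
\end{definition}

Fix a continuous strictly increasing function $\phi$ on $[0,\infty)$ with
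$\phi(0)=0$ and $\phi(1)=1$ such that, for some $0<\beta_1\le\beta_2$,
\begin{equation}\label{e:phi}
c\Big(\frac Rr\Big)^{\beta_1}\le\frac{\phi(R)}{\phi(r)}
\le C\Big(\frac Rr\Big)^{\beta_2},\qquad 0<r\le R.
\end{equation}

\begin{definition}
Condition $\J_\phi$ holds if $J(dx,dy)=J(x,y)\,\mu(dx)\,\mu(dy)$ for a symmetric
function $J(x,y)$ satisfying
\[
J(x,y)\asymp\frac1{V(x,d(x,y))\,\phi(d(x,y))},\qquad x\ne y.
\]
\end{definition}

A \emph{cut-off function} for $B\subset B'$ is a measurable function
$M\to[0,1]$ that equals $1$ on $B$ and $0$ outside $B'$.

\begin{definition}
(i) Condition $\CSJ(\phi)$ holds if there are $C_0\in(0,1]$ and $C_1,C_2>0$ with
the following property. For all $0<r\le R$, almost all $x_0\in M$ and all
$f\in\sF$, some cut-off function $\vp\in\sF$ for $B(x_0,R)\subset B(x_0,R+r)$
satisfies
\begin{equation}\label{e:csj}
\int_{B^*}f^2\,d\Gamma(\vp)\le C_1\int_{U\times U^*}(f(x)-f(y))^2\,J(dx,dy)
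+\frac{C_2}{\phi(r)}\int_{B^*}f^2\,d\mu .
\end{equation}
Here $B^*=B(x_0,R+(1+C_0)r)$, $U=B(x_0,R+r)\setminus B(x_0,R)$ and
$U^*=B^*\setminus B(x_0,R-C_0r)$.

(ii) Condition $\SCSJ(\phi)$ holds if, moreover, $\vp$ can be chosen
independently of $f$.

(iii) Condition $\CAP$ holds if for all $x\in M$ and $r>0$ there is a cut-off
function $\psi\in\sF$ for $B(x,r)\subset B(x,2r)$ with
$\sE(\psi)\le CV(x,r)/\phi(r)$.
\end{definition}

\begin{definition}
Condition $\E_\phi$ holds if $\bE^x\tau_{B(x,r)}\asymp\phi(r)$ for all
$x\in M_0$ and $r>0$.
\end{definition}

\begin{definition}
Condition $\HK(\phi)$ holds if $X$ has a transition density $p(t,x,y)$ with
respect to $\mu$ that is symmetric, obeys the Chapman--Kolmogorov equation on
$M_0$, and satisfies
\[
p(t,x,y)\asymp\frac1{V(x,\phi^{-1}(t))}\wedge\frac t{V(x,d(x,y))\,\phi(d(x,y))},
\qquad t>0,\ x,y\in M_0.
\]
\end{definition}

\begin{theorem}\label{T:main}
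Under {\rm VD}, {\rm RVD} and \eqref{e:phi}, the following are equivalent:\\
$(1)$ $\HK(\phi)$.\\
$(2)$ $\J_\phi$ and $\E_\phi$.\\
$(3)$ $\J_\phi$ and $\SCSJ(\phi)$.\\
$(4)$ $\J_\phi$ and $\CSJ(\phi)$.\\
$(5)$ $\J_\phi$ and $\CAP$.
\end{theorem}

\begin{remark}
(i) The equivalence of (1)--(4) is \cite[Theorem 1.13]{CKW}, and the addition of
(5) is due to \cite{Mu}. No result of either paper is used below. Beyond
elementary analysis, we need only the textbook facts listed in
Section \ref{S:2}.

(ii) RVD enters our proof only in the upper bound of $\E_\phi$. Thus (1), (3),
(4) and (5) are equivalent without it.

(iii) We use the lower bound on $J$ even to prove the upper bound on $p$. So we
do not reprove the separate characterization of upper bounds in
\cite[Theorem 1.15]{CKW}.
\end{remark}

In \cite{CKW}, the passage from (4) to (2) rests on a self-improvement of
$\CSJ(\phi)$, Faber--Krahn and Caccioppoli inequalities, and $L^2$ and $L^1$
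mean value inequalities for truncated forms. The passage from (2) to (1) treats
four bounds in turn (upper and lower, near and off the diagonal), using heat
kernels of truncated forms and H\"older regularity. The proof in \cite{GHH} goes
through a self-improvement, a growth lemma, a weak Harnack inequality and
H\"older regularity. We replace these chains by two steps.
\begin{itemize}
\item We control the energy of a cut-off function only on one given compact set.
A choice of a good radius makes this energy small (Lemma \ref{L:cut}). Applied
to level sets of a resolvent, this gives a survival estimate directly from
$\CAP$ (Proposition \ref{P:surv}).
\item The survival estimate provides a function $w$ that is comparable to the
expected heat kernel at time $t$ and satisfies $|\sL w|\le Cw/t$
(Lemma \ref{L:bar}). Comparison with two time-dependent multiples of $w$ gives
the whole two-sided estimate (Proposition \ref{P:semi}).
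\end{itemize}

Several ingredients are borrowed. The covering in Lemma \ref{L:cut} is the usual
telescoping argument that compares Hausdorff content with capacity; see Heinonen
and Koskela \cite{HeK}. Averaging over radii is the classical length--area
device, and the iteration over levels is De Giorgi's \cite{DG}. Survival
estimates were combined with maximum principles for jump forms in \cite{GHL}.
Removing a bounded part of the jumping kernel, as in Lemma \ref{L:mp}, is an
analytic counterpart of Meyer's decomposition (see \cite{BGK}). The way we
exploit the lower bound on $J$ there is akin to the non-local maximum principles
of \cite{Si,CV}. For the fractional Laplacian, weights with $|\sL w|\le Cw$ are
familiar; see \cite{BV}. The arguments of Section \ref{S:3} are standard, and
the cut-off function of Subsection \ref{S:scsj} is that of \cite{AB} and
\cite[Section 3.2]{CKW}.

The paper is organized as follows. After the preliminaries, Section \ref{S:3}
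shows that each of (1), (2) and (4) implies (5). Section \ref{S:4} derives the
survival estimate from (5), and Section \ref{S:5} deduces (3), (1) and (2).
Since (3) $\Longrightarrow$ (4) is trivial, this proves Theorem \ref{T:main}.

VD and \eqref{e:phi} are assumed from now on. The letters $c,C$ stand for
positive constants that depend only on the constants in the hypotheses and may
vary between occurrences. For $B=B(x,r)$ we write $aB=B(x,ar)$ and
$f_B=\mu(B)^{-1}\int_Bf\,d\mu$. Inequalities between elements of $L^2$ hold
$\mu$-a.e.

\section{Preliminaries}\label{S:2}

We use the following general facts about regular Dirichlet forms.
\begin{itemize}
\item[(F1)] Normal contractions operate on $(\sE,\sF)$, so $\sF$ is a lattice,
and $\sF_b$ is an algebra. If $A$ is compact and $D\supset A$ is open, there is
$\chi\in\sF\cap C_c(D)$ with $0\le\chi\le1$ and $\chi=1$ on $A$. Every
non-negative element of $\sF$ is an $\sE_1$-limit of non-negative elements of
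$\sF\cap C_c(M)$. See \cite[Section 1.4]{FOT}.
\item[(F2)] A quasi-continuous function that is non-negative a.e.\ on an open
set is non-negative quasi-everywhere (q.e.) on it. Every set of zero capacity
lies in a Borel properly exceptional set. For Borel $0\le f\in L^2$, the
function $x\mapsto\bE^xf(X_t)$ is a quasi-continuous version of $P_tf$. See
\cite[Sections 2.1, 4.1 and 4.2]{FOT}.
\item[(F3)] Let $D$ be a bounded open set and
$\sF_D=\{g\in\sF:g=0\text{ q.e.\ on }D^c\}$. For $\lam>0$ and bounded $f\ge0$,
the function $G^D_\lam f(x)=\bE^x\int_0^{\tau_D}e^{-\lam t}f(X_t)\,dt$ is a
quasi-continuous element of $\sF_D$, and $\sE_\lam(G^D_\lam f,g)=\<f,g\>$ for
all $g\in\sF_D$. See \cite[Theorem 4.4.1]{FOT}.
\end{itemize}
In particular, $u_{D,\lam}(x):=\lam G^D_\lam1(x)=1-\bE^xe^{-\lam\tau_D}$ takes
values in $[0,1]$, increases with $D$, and satisfies
\begin{equation}\label{e:u}
\sE_\lam(u_{D,\lam},g)=\lam\int g\,d\mu,\qquad g\in\sF_D.
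\end{equation}
We set $u_{D,\lam}=0$ outside $D\cap M_0$.

\begin{definition}
The \emph{survival estimate} $\SV_\phi$ holds if there is $\eps\in(0,1)$ such
that $u_{B,1/\phi(r)}\ge\eps$ a.e.\ on $\frac16B$ for every ball $B=B(x,r)$.
\end{definition}

It is immediate from \eqref{e:form} that
\begin{equation}\label{e:disj}
\sE(f,g)=-2\int f(x)g(y)\,J(dx,dy)\qquad\text{if }f,g\in\sF\text{ are
non-negative and }fg=0.
\end{equation}
In particular, $\sE(f_+)\le\sE(f,f_+)$. Under $\J_\phi$, integrals against $J$
can be computed with arbitrary $\mu$-versions of the functions involved.

Put $W(x,r)=V(x,r)\phi(r)$ and $d_*=d_2+\beta_2$. By \eqref{e:vd} and
\eqref{e:phi},
\begin{equation}\label{e:W}
\frac{W(x,R)}{W(y,r)}\le C\Big(\frac{R+d(x,y)}r\Big)^{d_*},\qquad 0<r\le R.
\end{equation}
For $r\ge0$ define
\[
j_r(x,y)=\frac1{W(x,r+d(x,y))}.
\]
Then $\J_\phi$ reads $J\asymp j_0$, and the estimate in $\HK(\phi)$ reads
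$p(t,x,y)\asymp t\,j_{\phi^{-1}(t)}(x,y)$.

\begin{lemma}\label{L:j}
Let $x,y\in M$ and $0<\rho\le r$.
\begin{itemize}
\item[\rm(a)] $j_r(x,y)\asymp j_r(y,x)$, and $j_r(x,y)\asymp j_r(x,y')$ if
$d(y,y')\le r$.
\item[\rm(b)] $j_r\le j_\rho\le C(r/\rho)^{d_*}j_r$.
\item[\rm(c)] $\int j_r(x,z)\,\mu(dz)\le C/\phi(r)$ and
$\int_{B(x,r)^c}j_0(x,z)\,\mu(dz)\le C/\phi(r)$.
\item[\rm(d)] $\int j_\rho(x,z)j_r(y,z)\,\mu(dz)\ge c\,j_r(y,x)/\phi(\rho)$.
\item[\rm(e)] $\int j_r(x,z)j_r(y,z)\,\mu(dz)\le Cj_r(y,x)/\phi(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{e:W}. Splitting $M$ into $B(x,r)$ and
dyadic annuli bounds both integrals in (c) by
$C\sum_{k\ge0}\phi(2^kr)^{-1}\le C/\phi(r)$. For (d), integrate only over
$B(x,\rho)$ and use (a). For (e), note that $d(x,z)$ or $d(y,z)$ is at least
$d(x,y)/2$. The corresponding factor is at most $Cj_r(y,x)$, and we integrate
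the other one by (c).
\end{proof}

\section{Implications of $\HK(\phi)$, $\E_\phi$ and $\CSJ(\phi)$}\label{S:3}

In this section we show that each of (1), (2) and (4) in Theorem \ref{T:main}
implies (5).

\begin{proposition}
$\HK(\phi)\Longrightarrow\J_\phi$.
\end{proposition}

\begin{proof}
Let $f,g\in\sF\cap C_c(M)$ be non-negative with disjoint supports. By
\eqref{e:disj},
\[
2\int f(x)g(y)\,J(dx,dy)=-\sE(f,g)=\lim_{t\to0}\frac{\<P_tf,g\>}t
\asymp\iint f(x)g(y)j_0(x,y)\,\mu(dx)\,\mu(dy).
\]
By (F1) and dominated convergence, the measures $J$ and $j_0\,d\mu\,d\mu$ are
comparable on products of disjoint compact sets. By inner regularity and a
monotone class argument, they are comparable on all Borel sets off the diagonal.
\end{proof}

\begin{proposition}
Each of $\HK(\phi)$, $\E_\phi$ and $\J_\phi+\CSJ(\phi)$ implies $\CAP$.
\end{proposition}

\begin{proof}
Fix $B=B(x,r)$. It is enough to find $\psi$ with the required values a.e.

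(i) Assume $\HK(\phi)$. For $\delta\in(0,1/2]$ let $t=\phi(\delta r)$ and
$g=P_t\mathbf 1_{\frac32B}$. For $z\in B\cap M_0$ we have
$g(z)\ge\int_{B(z,\delta r)}p(t,z,y)\,\mu(dy)\ge c_0$, with $c_0>0$ independent
of $\delta$. Outside $2B$, Lemma \ref{L:j}(c) gives
$g\le C\phi(\delta r)/\phi(r)$. Fix $\delta$ so that this is at most $c_0/2$. By
the spectral theorem, $\sE(g)\le\mu(\frac32B)/t$. Hence
$\psi=1\wedge(2g/c_0-1)_+$ has the required properties.

(ii) Assume $\E_\phi$. Let $g(z)=\bE^z\tau_{2B}$ on $2B\cap M_0$ and $g=0$
elsewhere. Then $g\le C\phi(r)$, and $g\ge c_0\phi(r)$ on $B\cap M_0$. The
resolvent equation $g=G_1^{2B}(1+g)$ and (F3) show that $g\in\sF$ and
$\sE(g)=\int g\,d\mu\le C\phi(r)\mu(B)$. Take $\psi=1\wedge(g/(c_0\phi(r)))$.

(iii) Assume $\J_\phi$ and $\CSJ(\phi)$. Choose $x_0\in\frac14B$ at which
\eqref{e:csj} is available for the pair $B(x_0,5r/4)\subset B(x_0,7r/4)$, and
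apply it to some $f\in\sF$ that equals $1$ on $B^*$. The resulting $\vp$ is a
cut-off function for $B\subset2B$, and $\Gamma(\vp)(B^*)\le C\mu(B)/\phi(r)$.
Moreover, by symmetry and Lemma \ref{L:j}(c),
\[
\Gamma(\vp)(M\setminus B^*)\le\int_{2B}\int_{B(y,C_0r/2)^c}J(y,z)\,\mu(dz)\,\mu(dy)
\le\frac{C\mu(B)}{\phi(r)}.\qedhere
\]
\end{proof}

\section{Implications of $\CAP$ and $\J_\phi$}\label{S:4}

In this section we prove that (5) implies the survival estimate. Put
$\gamma=\beta_1\wedge\frac12$.

\subsection{Cut-off functions adapted to a compact set}

To make the energy of a cut-off function small on a set $A$, we cover $A$ by
small balls and choose a sphere that passes near few of them. We cut off
abruptly along the sphere, and use $\CAP$ to go around the balls near it. The
total energy of the resulting function may be very large, but it plays no role.

\begin{lemma}\label{L:cut}
Assume $\J_\phi$ and $\CAP$. There is a constant $C_*$ with the following
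property. Let $x_0\in M$, $R>0$ and $0<\rho\le\ell/32$. Let $A$ be compact, and
let $f\in\sF$ be continuous on a neighborhood of $A$, with
\[
f(x)\ge1\quad\text{and}\quad f_{B(x,\rho)}\le\tfrac12\qquad\text{for all }x\in A.
\]
Then there is a cut-off function $\psi\in\sF$ for $B(x_0,R)\subset B(x_0,R+\ell)$
such that
\[
\Gamma(\psi)(A)\le C_*(\rho/\ell)^\gamma\,\sE(f).
\]
\end{lemma}

\begin{proof}
By (F1) we may assume that $A$ is not empty.

(i) \emph{The covering.} For a ball $B$ of radius $r$ we have
$J(z,z')\ge c/(\mu(B)\phi(r))$ for distinct $z,z'\in B$. So by Jensen's
inequality and VD,
\[
(f_{\frac12B}-f_B)^2\le\frac C{\mu(B)^2}\int_B\int_B(f(z)-f(z'))^2\,\mu(dz)\,\mu(dz')
\le\frac{C\phi(r)}{\mu(B)}\,\Gamma(f)(B).
\]
Let $x\in A$. Since $f_{B(x,r)}\to f(x)$ as $r\to0$,
\[
\sum_{k\ge0}\big|f_{B(x,2^{-k-1}\rho)}-f_{B(x,2^{-k}\rho)}\big|\ge\tfrac12,
\]
so for some $k$ the $k$-th term is at least $c\,2^{-k\gamma/2}$. For
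$r=2^{-k}\rho$ this gives
\[
(r/\rho)^\gamma\,V(x,r)/\phi(r)\le C\,\Gamma(f)(B(x,r)).
\]
Finitely many of these balls cover $A$. By the finite Vitali covering lemma,
there are disjoint balls $B_i=B(x_i,r_i)$ among them with
$A\subset\bigcup_i3B_i$. Then $r_i\le\rho$ and
\begin{equation}\label{e:cover}
\sum_i\Big(\frac{r_i}\rho\Big)^\gamma\frac{\mu(B_i)}{\phi(r_i)}\le C\sE(f).
\end{equation}

(ii) \emph{The radius.} For $s\in[R,R+\ell/2]$ let $t_i=|d(x_0,x_i)-s|$. By
\eqref{e:phi}, $\phi(r_i)/\phi(r_i+t_i)\le C(r_i/t_i)^\gamma$. Since
$\gamma\le1/2$, the average of $t_i^{-\gamma}$ over $s$ is at most
$C\ell^{-\gamma}$. By \eqref{e:cover} we can therefore fix $s$ so that
\begin{equation}\label{e:radius}
\sum_i\frac{\mu(B_i)}{\phi(r_i+t_i)}\le C(\rho/\ell)^\gamma\,\sE(f).
\end{equation}

(iii) \emph{The function.} Let $I=\{i:t_i\le8r_i\}$. For $i\in I$, condition
$\CAP$ gives a cut-off function $\psi_i\in\sF$ for $4B_i\subset8B_i$ with
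\begin{equation}\label{e:psii}
\sE(\psi_i)\le\frac{C\mu(B_i)}{\phi(r_i)}\le\frac{C\mu(B_i)}{\phi(r_i+t_i)}.
\end{equation}
Let $\delta=\min_ir_i$, and let $\chi\in\sF$ be any cut-off function for
$B(x_0,s)\subset B(x_0,s+\delta)$. Set
\[
\psi=\chi\vee\max_{i\in I}\psi_i\in\sF.
\]
Then $\psi=1$ on $B(x_0,R)$, and $\psi=0$ outside
$B(x_0,s+16\rho)\subset B(x_0,R+\ell)$. We claim that, for every $i$,
\begin{equation}\label{e:claim}
(\psi(x)-\psi(y))^2\le\sum_{k\in I}(\psi_k(x)-\psi_k(y))^2
\qquad\text{if }x\in3B_i,\ d(x,y)<\frac{r_i+t_i}9.
\end{equation}
If $i\in I$, then $x,y\in4B_i$, so $\psi(x)=\psi(y)=1$. If $i\notin I$, then
$r_i<t_i/8$, so $x,y\in B(x_i,t_i/2)$. On this ball $d(x_0,\cdot)-s$ has
constant sign and modulus larger than $t_i/2>\delta$. Hence $\chi(x)=\chi(y)$,
and \eqref{e:claim} follows from $|\max_ka_k-\max_kb_k|\le\max_k|a_k-b_k|$.

Assign to each $x\in A$ the first $i$ with $x\in3B_i$. Using \eqref{e:claim} for
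$d(x,y)<(r_i+t_i)/9$ and Lemma \ref{L:j}(c) for the remaining $y$, we obtain
\[
\Gamma(\psi)(A)\le\sum_{k\in I}\sE(\psi_k)+C\sum_i\frac{\mu(3B_i)}{\phi(r_i+t_i)}.
\]
The lemma now follows from \eqref{e:psii}, VD and \eqref{e:radius}.
\end{proof}

\subsection{$\J_\phi+\CAP\Longrightarrow\SV_\phi$}

\begin{proposition}\label{P:surv}
If $\J_\phi$ and $\CAP$ hold, then so does $\SV_\phi$.
\end{proposition}

\begin{proof}
Let $B=B(x_0,r)$, $\lam=1/\phi(r)$ and $u=u_{B,\lam}$. The constant
$\eps\in(0,1/4]$ is chosen below. As $u$ is not known to be continuous, we work
with an approximation $0\le v\in\sF\cap C_c(M)$, and put
$\eta=\sE_\lam(u-v)^{1/2}$.

(i) \emph{An energy inequality.} Let $k\in[\eps,2\eps]$, and let $\psi\in\sF$
satisfy $0\le\psi\le1$ and vanish outside $\frac23B$. Put
\[
g=(\psi-v/k)_+,\qquad Z(g)=\sE(g)+\frac\lam{4\eps}\|g\|_1 .
\]
Since $0\le g\le\psi$, we have $g\in\sF_B$ by (F2), and $\sE_\lam(g)\le Z(g)$.
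On $\{g>0\}$ we have $v<k\le1/2$. So by \eqref{e:u},
\[
\sE(v,g)=\lam\int(1-v)g\,d\mu+\sE_\lam(v-u,g)
\ge\frac\lam2\|g\|_1-\eta Z(g)^{1/2}.
\]
Insert this into $\sE(g)\le\sE(\psi,g)-k^{-1}\sE(v,g)$. Only pairs of points
with at least one point in $\{g>0\}$ contribute to $\sE(\psi,g)$, so the
Cauchy--Schwarz inequality gives
\[
Z(g)\le\sE(\psi,g)+\frac\eta\eps Z(g)^{1/2}
\le\Big(\sqrt{2\Gamma(\psi)(\{g>0\})}+\frac\eta\eps\Big)Z(g)^{1/2}.
\]
Therefore
\begin{equation}\label{e:energy}
Z(g)\le4\,\Gamma(\psi)(\{g>0\})+2\eta^2/\eps^2 .
\end{equation}

(ii) \emph{The iteration.} Let $r_n=(1+2^{-n})r/6$ and $k_n=(1+2^{-n})\eps$. By
$\CAP$, there are a constant $\Lambda\ge2$ and a cut-off function $\psi_0\in\sF$
for $\frac13B\subset\frac23B$ with $4\sE(\psi_0)\le(\Lambda-1)\lam\mu(B)$. Put
\[
q=2^{-1-d_2(1+2/\gamma)},
\]
and fix $\theta\in(0,1/32]$ with $128\,C_*\theta^\gamma\le q$. Given an integer
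$N\ge1$, use (F1) to choose $v$ so that $2\eta^2/\eps^2\le q^N\lam\mu(B)$. We
construct cut-off functions $\psi_n\in\sF$ for $B(x_0,r_n)\subset\frac23B$ such
that $g_n=(\psi_n-v/k_n)_+$ satisfies
\begin{equation}\label{e:ind}
Z(g_n)\le\Lambda q^n\lam\mu(B),\qquad 0\le n\le N.
\end{equation}
For $n=0$ this follows from \eqref{e:energy}. Suppose it holds for some $n<N$.
Set
\[
\ell=\frac{r_n-r_{n+1}}2=\frac{2^{-n}r}{24},\qquad
\rho=\theta\,4^{-n/\gamma}\ell,\qquad f=2^{n+2}g_n,
\]
\[
A=\{x:d(x_0,x)\le r_{n+1}+\ell,\ v(x)\le k_{n+1}\}.
\]
The set $A$ is a compact subset of $B(x_0,r_n)$. On this ball
$f=2^{n+2}(1-v/k_n)_+$ is continuous, and on $A$ we have
$f\ge2^{n+2}(1-k_{n+1}/k_n)\ge1$. By \eqref{e:ind},
\[
\sE(f)\le16\Lambda(4q)^n\lam\mu(B),\qquad\|f\|_1\le16\eps\Lambda(2q)^n\mu(B).
\]
For $x\in A$, \eqref{e:vd} and the choice of $q$ give
\[
f_{B(x,\rho)}\le C(r/\rho)^{d_2}\,\eps\Lambda(2q)^n\le C\Lambda\theta^{-d_2}\eps .
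\]
We fix $\eps$ so that the right side is at most $1/2$. This choice does not
depend on $B$, $n$, $N$ or $v$. Lemma \ref{L:cut} now provides a cut-off
function $\psi_{n+1}$ for $B(x_0,r_{n+1})\subset B(x_0,r_{n+1}+\ell)$ with
\[
4\,\Gamma(\psi_{n+1})(A)\le4C_*\theta^\gamma4^{-n}\sE(f)
\le\tfrac12\Lambda q^{n+1}\lam\mu(B).
\]
Since $\{g_{n+1}>0\}\subset A$ and $q^N\le\frac12\Lambda q^{n+1}$, inequality
\eqref{e:energy} yields \eqref{e:ind} for $n+1$.

On $\frac16B$ we have $g_N\ge(1-v/\eps)_+$. Hence
\[
\int_{\frac16B}(1-v/\eps)_+\,d\mu\le\|g_N\|_1\le\Lambda q^N\mu(B).
\]
As $N\to\infty$, the chosen functions $v$ converge to $u$ in $L^2$. Thus
$u\ge\eps$ a.e.\ on $\frac16B$.
\end{proof}

\section{Consequences of condition $\J_\phi$ and survival estimate
$\SV_\phi$}\label{S:5}

In this section we assume $\J_\phi$ and $\SV_\phi$, and prove (3), (1) and (2)
of Theorem \ref{T:main}. Throughout, $\eps$ is the constant in $\SV_\phi$.

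\subsection{$\J_\phi+\SV_\phi\Longrightarrow\SCSJ(\phi)$}\label{S:scsj}

\begin{proposition}
If $\J_\phi$ and $\SV_\phi$ hold, then $\SCSJ(\phi)$ holds with $C_0=1$.
\end{proposition}

\begin{proof}
Fix $x_0\in M$ and $0<r\le R$, and write $B_s=B(x_0,s)$. Let
$D=\{R<d(x_0,\cdot)<R+r\}\subset U$, $\lam=1/\phi(r/4)$ and $u=u_{D,\lam}$. Every
ball of radius $r/4$ centered in $B_{R+3r/4}\setminus B_{R+r/4}$ lies in $D$. So
$u\ge\eps$ a.e.\ on this annulus, by $\SV_\phi$ and separability. Take a cut-off
function $\chi\in\sF$ for $B_{R+r/4}\subset B_{R+r/2}$, and put
$\vp=\chi\vee(1\wedge(u/\eps))\in\sF$. This is a cut-off function for
$B_R\subset B_{R+r}$. It equals $1$ a.e.\ on $B_{R+3r/4}$ and equals
$1\wedge(u/\eps)$ outside $B_{R+r/2}$. Hence
$|\vp(x)-\vp(y)|\le|u(x)-u(y)|/\eps$ for a.e.\ pair with $d(x,y)<r/4$. For
$f\in\sF_b$, Lemma \ref{L:j}(c) therefore gives
\[
\int_{B^*}f^2\,d\Gamma(\vp)\le\frac Q{\eps^2}+\frac C{\phi(r)}\int_{B^*}f^2\,d\mu,
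\quad\text{where }
Q=\int_{d(x,y)<r/4}f(x)^2(u(x)-u(y))^2\,J(dx,dy).
\]
Let $T=\int_{U\times U^*}(f(x)-f(y))^2\,J(dx,dy)$. We have
\[
f(x)(u(x)-u(y))=\big((fu)(x)-(fu)(y)\big)-u(y)(f(x)-f(y)),
\]
and the $r/4$-neighborhood of $D$ lies in $U^*$. Thus $Q\le2\sE(fu)+2T$. Since
$f^2u\in\sF_D$, expanding the integrands and using \eqref{e:u} gives
\[
\sE(fu)=\sE(u,f^2u)+\int u(x)u(y)(f(x)-f(y))^2\,J(dx,dy)
\le\lam\int_Df^2\,d\mu+T .
\]
This proves \eqref{e:csj} for $f\in\sF_b$. For general $f\in\sF$, apply it to
$(-n)\vee f\wedge n$ and let $n\to\infty$.
\end{proof}

\subsection{A barrier and a maximum principle}

\begin{lemma}\label{L:bar}
Assume $\J_\phi$ and $\SV_\phi$. For all $y\in M$ and $r>0$ there is
$w\in\sD(\sL)$ such that
\begin{equation}\label{e:bar}
w\asymp j_r(y,\cdot)\qquad\text{and}\qquad|\sL w|\le Cw/\phi(r).
\end{equation}
Moreover,
\begin{equation}\label{e:inv}
P_s\big(j_r(y,\cdot)\big)\asymp j_r(y,\cdot)\qquad\text{for }0\le s\le\phi(r).
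\end{equation}
\end{lemma}

\begin{proof}
Let $\lam=1/\phi(r)$, $h=j_r(y,\cdot)\in L^1\cap L^\infty$ and
$w=\lam(\lam-\sL)^{-1}h$. It suffices to show that $w\asymp h$. Indeed,
$\sL w=\lam(w-h)$ then gives \eqref{e:bar}. In turn,
$|\partial_sP_sw|=|P_s\sL w|\le C\lam P_sw$, so
$e^{-C\lam s}w\le P_sw\le e^{C\lam s}w$, which gives \eqref{e:inv}.

On a ball $B=B(x,r)$ we have $h\asymp h(x)$. Hence
$w\ge\lam G_\lam^Bh\ge c\,h(x)u_{B,\lam}\ge c\eps h$ on $\frac16B$. Countably
many such balls $\frac16B$ cover $M$, so $w\ge ch$.

For the upper bound, let $H(R)=1/W(y,r+R)$, so that $h=H(d(y,\cdot))$. Let
$m(R)$ be the essential supremum of $w$ on $B(y,R)^c$. We claim that
\begin{equation}\label{e:rec}
m(R+2\rho)\le(1-\eps)\,m(R)+C(R/\rho)^{d_*}H(R),\qquad r\le\rho\le R.
\end{equation}
Write $m=m(R)$, and let $B=B(x,r)$ with $d(x,y)\ge R+2\rho$. The function
$v=(w-m)_+$ vanishes outside $B(y,R)$, and $\|v\|_1\le\|h\|_1\le C\lam$ by
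Lemma \ref{L:j}(c). For $z\in B$ and $z'\in B(y,R)$ we have $h(z)\le H(R)$ and
$d(z,z')\ge\rho$. Hence, by \eqref{e:W},
\[
J(z',z)\le C/W(z',\rho)\le C(R/\rho)^{d_*}H(R).
\]
As $w\wedge m=w-v$, it follows from \eqref{e:disj} that, for $0\le g\in\sF_B$,
\[
\sE_\lam(w\wedge m,g)=\lam\<h,g\>+2\int v(z')g(z)\,J(dz',dz)\le\lam b\,\|g\|_1,
\quad\text{where }b=C(R/\rho)^{d_*}H(R).
\]
Put $F=w\wedge m+m\,u_{B,\lam}$ and $g=(F-m-b)_+$. Then
$0\le g\le m\,u_{B,\lam}$, so $g\in\sF_B$. Also $\sE(F,g)\ge0$, because $g$ is a
non-decreasing function of $F$. With \eqref{e:u} we get
\[
\lam\<F,g\>\le\sE_\lam(F,g)\le\lam(m+b)\|g\|_1,
\]
that is, $\|g\|_2^2\le0$. So $F\le m+b$. On $\frac16B$ we have $w=w\wedge m$ and
$u_{B,\lam}\ge\eps$, whence $w\le(1-\eps)m+b$. Countably many such balls
$\frac16B$ cover $B(y,R+2\rho)^c$, and \eqref{e:rec} follows.

By \eqref{e:W}, $H(R)\le C_3H(2R)$ for all $R\ge0$ and some constant $C_3$. Fix
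an integer $N\ge1$ with $C_3(1-\eps)^N\le1/2$. For $R\ge2Nr$, apply
\eqref{e:rec} with $\rho=R/(2N)$ at the radii $R+2i\rho$, $0\le i<N$. This gives
$m(2R)\le(1-\eps)^Nm(R)+CH(R)$, and so
\[
\frac{m(2R)}{H(2R)}\le\frac12\,\frac{m(R)}{H(R)}+C,\qquad R\ge2Nr.
\]
For $0\le R\le4Nr$ we have $m(R)\le\|h\|_\infty\le H(0)\le CH(R)$. By induction,
$m(R)\le CH(R)$ for all $R\ge0$. Using this on $B(y,r)$ and on dyadic annuli
around $y$, we conclude that $w\le Ch$.
\end{proof}

By $\J_\phi$, there is $\kappa>0$ such that $\kappa j_\rho\le2J$ off the diagonal
for every $\rho>0$. Define
\[
K_\rho f(x)=\kappa\int j_\rho(x,z)f(z)\,\mu(dz).
\]
By Lemma \ref{L:j}(a),(c) and Schur's test, $K_\rho$ is bounded on $L^2$. The
operator $\sL-K_\rho$ still obeys the maximum principle, even if $\rho$ varies
with time.

\begin{lemma}\label{L:mp}
Assume $\J_\phi$. Let $v_s\in\sD(\sL)$, $0<s\le t$, be continuously
differentiable in $L^2$ as a function of $s$, with $\|(v_s)_+\|_2\to0$ as
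$s\to0$. Suppose that for each $s$ there is $\rho=\rho(s)>0$ such that
$(\partial_s-\sL+K_\rho)v_s\le0$. Then $v_t\le0$.
\end{lemma}

\begin{proof}
Write $v=v_s=v_+-v_-$. By the hypothesis and \eqref{e:disj},
\begin{align*}
\frac12\frac d{ds}\|v_+\|_2^2=\<\partial_sv,v_+\>
&\le-\sE(v,v_+)-\<K_\rho v,v_+\>\le\sE(v_-,v_+)+\<K_\rho v_-,v_+\>\\
&=\iint_{x\ne z}v_+(x)v_-(z)\big(\kappa j_\rho(x,z)-2J(x,z)\big)\,\mu(dx)\,\mu(dz)
\le0.\qedhere
\end{align*}
\end{proof}

\subsection{$\J_\phi+\SV_\phi\Longrightarrow\HK(\phi)$}

\begin{proposition}\label{P:semi}
Assume $\J_\phi$ and $\SV_\phi$. Let $t=\phi(r)>0$ and $0\le f\in L^2$. Then
\begin{equation}\label{e:semi}
P_tf(x)\asymp t\int j_r(x,z)f(z)\,\mu(dz)\qquad\text{for a.e. }x\in M.
\end{equation}
\end{proposition}

\begin{proof}
Partition $M$ into countably many Borel sets, each contained in a ball of radius
$r$. By linearity, we may assume that $f$ vanishes outside a ball $B(y,r)$ and
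that $\|f\|_1=1$. Let $w$ be as in \eqref{e:bar}. By Lemma \ref{L:j}(a), the
assertion becomes $P_tf\asymp tw$.

The symmetry of $P_s$ and \eqref{e:inv} give, for $0<s\le t$,
\begin{equation}\label{e:K1}
K_rP_sf(x)=\kappa\big\<P_s(j_r(x,\cdot)),f\big\>\asymp\<j_r(x,\cdot),f\>
\asymp w(x).
\end{equation}
By \eqref{e:bar} and Lemma \ref{L:j}(d),(e),
\begin{equation}\label{e:K2}
|\sL w|\le\frac{Cw}t,\qquad K_rw\le\frac{Cw}t,\qquad
K_\rho w\ge\frac{cw}{\phi(\rho)}\quad\text{for }0<\rho\le r.
\end{equation}

(i) \emph{Lower bound.} Let $v_s=asw-P_sf$ with $a>0$. By \eqref{e:K1} and
\eqref{e:K2},
\[
(\partial_s-\sL+K_r)v_s=a\,(w-s\sL w+sK_rw)-K_rP_sf\le(Ca-c)\,w .
\]
Take $a=c/C$. Since $(v_s)_+\le asw$, Lemma \ref{L:mp} applies and gives
$P_tf\ge atw$.

(ii) \emph{Upper bound.} Let $\nu=d_*/\beta_1$. With constants $A>0$ and
$\delta\in(0,1)$, put
\[
a(s)=At\,(t/s)^\nu,\qquad\rho=\rho(s)=\phi^{-1}(\delta s)\le r .
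\]
By \eqref{e:K2}, we can fix $\delta$, independently of $A$, so small that
\[
(\partial_s-\sL+K_\rho)\big(a(s)w\big)
\ge\Big(-\frac\nu s-\frac Ct+\frac c{\delta s}\Big)a(s)w
\ge\frac{a(s)}s\,w\ge A\Big(\frac ts\Big)^\nu w .
\]
On the other hand, by Lemma \ref{L:j}(b), \eqref{e:phi} and \eqref{e:K1},
\[
(\partial_s-\sL+K_\rho)P_sf=K_\rho P_sf\le C\Big(\frac r\rho\Big)^{d_*}K_rP_sf
\le C_4\Big(\frac t{\delta s}\Big)^\nu w .
\]
Take $A=C_4\delta^{-\nu}$. Then $v_s=P_sf-a(s)w$ satisfies the differential
inequality of Lemma \ref{L:mp}. Since $w>0$ and $a(s)\to\infty$ as $s\to0$,
\[
\|(v_s)_+\|_2\le\|P_sf-f\|_2+\|(f-a(s)w)_+\|_2\to0 .
\]
Hence $P_tf\le Atw$.
\end{proof}

It remains to pass from almost every point to every point of $M_0$. This is a
routine regularization.

\begin{proposition}\label{P:hk}
If $\J_\phi$ and $\SV_\phi$ hold, then so does $\HK(\phi)$.
\end{proposition}

\begin{proof}
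On a ball of radius $r$, the right side of \eqref{e:semi} is comparable to its
value at the center. So by (F2), \eqref{e:semi} holds for q.e.\ $x$ when
$P_tf(x)$ is read as $\bE^xf(X_t)$. Choose a countable family of non-negative
functions in $C_c(M)$ such that every non-negative $f\in C_c(M)$ is a uniform
limit of members supported in a common compact set. Enlarge $\sN$ so that
\eqref{e:semi} holds on $M_0$ for this family and all rational $t$. For
$x\in M_0$ and rational $t$, the law of $X_t$ on $M$ under $\bP^x$ then has a
density
\begin{equation}\label{e:dens}
\pi_t^x\asymp t\,j_{\phi^{-1}(t)}(x,\cdot).
\end{equation}
For arbitrary $t>0$, take a rational $s\in[t/2,t]$. By the Markov property and
symmetry, $X_t$ has the density $\pi_t^x=P_{t-s}\pi_s^x$. It satisfies
\eqref{e:dens} by \eqref{e:inv} and Lemma \ref{L:j}(b). For the same reasons,
$\pi^x_{s+t}=P_t\pi_s^x$ for all $s,t>0$. Consequently
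\[
p(t,x,y):=\<\pi_s^x,\pi_{t-s}^y\>,\qquad x,y\in M_0,
\]
does not depend on $s\in(0,t)$, and so is symmetric. It is jointly measurable in
$(x,y)$, as one sees by expanding in an orthonormal basis. Since
$p(t,x,y)=\bE^y\pi_s^x(X_{t-s})=\pi_t^x(y)$ for a.e.\ $y$, it is a transition
density of $X$, and its definition becomes the Chapman--Kolmogorov equation.
Taking $s=t/2$ and using \eqref{e:dens} and Lemma \ref{L:j}, we get
$p(t,x,y)\asymp t\,j_{\phi^{-1}(t)}(x,y)$ for all $x,y\in M_0$.
\end{proof}

\subsection{$\J_\phi+\SV_\phi\Longrightarrow\E_\phi$}

\begin{proposition}
If {\rm RVD}, $\J_\phi$ and $\SV_\phi$ hold, then so does $\E_\phi$.
\end{proposition}

\begin{proof}
Consider the balls $B'$ with rational radius $r'$ and center in a fixed
countable dense set. By (F2) and (F3), we may enlarge $\sN$ so that
$u_{B',1/\phi(r')}\ge\eps$ on $\frac16B'\cap M_0$ for all of them. Let
$x\in M_0$ and $B=B(x,r)$. Choose $B'$ with $r/4\le r'\le r/2$ and
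$x\in\frac16B'$. Then $B'\subset B$, and since $1-e^{-a}\le a$,
\[
\bE^x\tau_B\ge\bE^x\tau_{B'}\ge\phi(r')\,u_{B',1/\phi(r')}(x)\ge c\,\phi(r).
\]
For the upper bound, let $t=\phi(Lr)$ with $L\ge2$. By Proposition \ref{P:hk}
and RVD, we can fix $L$ so large that
\[
\bP^z(\tau_B>t)\le\bP^z(X_t\in B)\le\frac{CV(z,2r)}{V(z,Lr)}\le\frac12,
\qquad z\in B\cap M_0 .
\]
The Markov property gives $\bP^x(\tau_B>nt)\le2^{-n}$, and so
$\bE^x\tau_B\le2t\le C\phi(r)$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\end{document}
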